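# Nonlinear Integrability and Rigidity of Quasi-Newtonian Cosmological Models in Scalar-Tensor Theories of Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dust universes that admit an irrotational, shear-free congruence of observers are studied without linearisation, in scalar-tensor theories with arbitrary coupling. We derive the exact integrability conditions and use them to prove a rigidity theorem. The theorem concerns universes that approach a stable de Sitter state and have closed slices other than lens spaces, and it holds for all scalar masses but two. Such a universe is either exactly FLRW, or its dominant inhomogeneity has totally umbilic level surfaces and is stationary to infinite order along an entire surface. Uniformly analytic solutions are therefore FLRW, while an exact Swiss-cheese family shows that smooth ones need not be. We also prove that, on any flat periodic background, no single harmonic mode is the linearisation of exact quasi-Newtonian solutions.

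## 1. Introduction

A cosmological model is *quasi-Newtonian* if it admits a timelike congruence with neither shear nor vorticity. The dust generally moves relative to this congruence. Van Elst and Ellis [1] introduced these models in general relativity (GR). Using an ansatz for the lapse, they obtained a consistent linearised system but could not close the nonlinear one. Maartens [2] derived the two linear integrability conditions and solved the resulting perturbation equations.

The linear analysis was extended to $f(R)$ gravity by Abebe, Dunsby and Solomons [3], who proposed the nonlinear case for future work. Sami and Abebe [4, 5] treated the equivalent Brans-Dicke theory with $\omega=0$ and solved for harmonic modes in $R^n$ models. Linear versions also exist for $f(T)$ and $f(G)$ gravity [6, 7]. Heinesen, Fontana and Clifton [8] have recently computed observables in GR on the assumption that a quasi-Newtonian frame exists. The shear-free results of [9, 10] concern a different problem, in which the fluid itself has no shear.

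To our knowledge, no earlier work determines which inhomogeneities an exact quasi-Newtonian universe can carry, even in GR. We address this question for general scalar-tensor theories. Section 3 gives the exact integrability conditions, whose linearisations are those of [2–5]. Section 4 shows that, with periodic boundary conditions, the harmonic modes of those papers violate the exact conditions at second order (Theorem 1). Section 5 contains the main result, a nonlinear rigidity theorem (Theorem 2), and exact solutions showing that its non-FLRW alternative occurs (Theorem 3). We assume no symmetry, no ansatz for the lapse and no restriction on the vorticity of the dust.

### Scalar-tensor and $f(R)$ models of gravitation

Consider the Jordan-frame action
$$
\frac12\int d^4x\sqrt{-g_J}\Big[FR_J-\frac{\omega(F)}{F}(\nabla F)^2-2\,\mathcal U(F)+2\mathcal L_m\Big],\qquad F>0,\quad 2\omega+3>0 .
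$$
We use the Einstein-frame variables $g=Fg_J$, $d\phi=\sqrt{\omega+3/2}\;dF/F$ and $V=\mathcal U/F^2$. Below, $V(\phi)$ and $F(\phi)>0$ may be any smooth functions, and $\beta=-\tfrac12(\ln F)'$ is the coupling to matter.

The choice $F\equiv1$ gives GR with a minimally coupled scalar. An $f(R)$ theory with $f'>0$ and $f''\ne0$ has $F=f'$, $\omega=0$, $2\,\mathcal U=Rf'-f$ and $\beta=-1/\sqrt6$. The scalar used in [4, 5] is $F-1$.

A *stable de Sitter point* is a nondegenerate positive minimum of $V$. After shifting $\phi$ and setting the de Sitter Hubble rate to one, it satisfies
$$
V(0)=3,\qquad V'(0)=0,\qquad V''(0)=m^2>0. \tag{1.1}
$$
In $f(R)$ gravity such a point has $Rf'=2f$ and $m^2=4[f'/(Rf'')-1]$.

### Covariant equations

For dust with Einstein-frame density $\mu>0$ and 4-velocity $\tilde u^a$, the field equations are
$$
G_{ab}=\mu\tilde u_a\tilde u_b+\nabla_a\phi\nabla_b\phi-\big[\tfrac12(\nabla\phi)^2+V\big]g_{ab},
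$$
$$
\Box\phi=V'+\beta\mu,\qquad \nabla^b(\mu\tilde u_a\tilde u_b)=-\beta\mu\nabla_a\phi . \tag{1.2}
$$
All fields are taken to be smooth.

## 2. Quasi-Newtonian spacetimes

In coordinates adapted to the quasi-Newtonian congruence $u=N^{-1}\partial_t$, the metric is [1]
$$
g=-N^2dt^2+e^{2\psi}\gamma,\qquad N=e^{\varphi}. \tag{2.1}
$$
Here $\gamma$ is an arbitrary time-independent metric on a connected 3-manifold $\Sigma$, while $\psi$ and the acceleration potential $\varphi$ depend on all coordinates. This form is conformally invariant, so it defines the same models in both frames.

From now on $d$, $\nabla$, $\Delta$, $\operatorname{div}$ and all norms are spatial and refer to $\gamma$. We write $\alpha^2=\alpha\otimes\alpha$ for a one-form $\alpha$, and $T^\circ$ for the trace-free part of $T$. Let $H=\Theta/3$, where $\Theta$ is the expansion of $u$. Let $U$ be the spatial part of the one-form $\tilde u_a$, and put
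$$
\Gamma^2=1+e^{-2\psi}|U|^2,\qquad v=Ne^{-2\psi}U^\sharp/\Gamma,\qquad n=e^{3\psi}F^{1/2}\mu\Gamma .
$$
The evolution equations are
$$
\partial_t\psi=NH,\qquad \partial_t\phi=N\Pi, \tag{2.2}
$$
$$
\partial_t\Pi=N\big[e^{-2\psi}\big(\Delta\phi+d(\varphi+\psi)\cdot d\phi\big)-3H\Pi-V'-\beta\mu\big], \tag{2.3}
$$
$$
(\partial_t+\nabla_v)U+\beta U(\partial_t+\nabla_v)\phi=-N\big[\Gamma d\varphi+\Gamma^{-1}\beta\,d\phi-(\Gamma-\Gamma^{-1})d\psi\big], \tag{2.4}
$$
$$
\partial_tn+\operatorname{div}(nv)=0. \tag{2.5}
$$
The momentum and Hamiltonian constraints are
$$
2\,dH=\mu\Gamma U-\Pi\,d\phi, \tag{2.6}
$$
$$
\mu\Gamma^2=3H^2-V-\tfrac12\Pi^2+e^{-2\psi}\big(\tfrac12R_\gamma-2\Delta\psi-|d\psi|^2-\tfrac12|d\phi|^2\big). \tag{2.7}
$$

For closed $\Sigma$, let $\|\cdot\|_k$ denote the Sobolev norm of order $k$. We write $T=O_\lambda$ if $\|T\|_k\le C_ke^{-\lambda t}$ for every $k$. Set $\zeta=\psi-t$.

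**Definition.** In a theory satisfying (1.1), a quasi-Newtonian solution on $[t_0,\infty)\times\Sigma$ is *asymptotically de Sitter* if, for some $0<\epsilon\le1$,
$$
\varphi,\ \zeta,\ H-1,\ \phi,\ \Pi=O_\epsilon,\qquad \mu=O_3,\qquad U=O_0. \tag{2.8}
$$

This is the usual cosmic no-hair behaviour (compare [11]), imposed here in the quasi-Newtonian frame. With $a=e^t$, the density falls as $a^{-3}$ and the peculiar velocity at least as $a^{-1}$. The density contrast need not be small.

Since $v=O_2$, Eq. (2.5) shows that $n$ converges and that $\ln n$ changes by a bounded amount along the dust flow. Hence
$$
e^{3t}\mu=\mu_\infty+O_\epsilon,\qquad \mu_\infty>0 .
$$

## 3. Integrability conditions

Let $h=e^{2\psi}\gamma$, with connection $D$. Because the shear vanishes, the trace-free spatial Einstein equation is the constraint
$$
\big[\mathrm{Ric}(h)-N^{-1}D^2N\big]^\circ=\big[d\phi^2+\mu U^2\big]^\circ .
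$$
Up to multiples of $\gamma$,
$$
\mathrm{Ric}(h)=\mathrm{Ric}(\gamma)-\nabla^2\psi+d\psi^2,\qquad
N^{-1}D^2N=\nabla^2\varphi+d\varphi^2-2\,d\psi\,d\varphi ,
$$
where $D^2$ and $\nabla^2$ are Hessians. With $\chi=\varphi+\psi$ and $\hat\gamma=e^{2\chi}\gamma$, the constraint becomes
$$
\mathrm{Ric}(\hat\gamma)^\circ=S^\circ,\qquad S\equiv2\,d\varphi^2+d\phi^2+\mu U^2 . \tag{3.1}
$$
Equivalently, with $W=e^{t-\chi}$,
$$
\big[\nabla^2W+W\,\mathrm{Ric}(\gamma)\big]^\circ=WS^\circ . \tag{3.2}
$$
The tensor $S$ is non-negative and quadratic in the inhomogeneities, so linear theory does not see it.

Where $H\neq0$, Eqs. (2.2)–(2.7) and (3.1) are equivalent to (1.2). Indeed, they leave at most a residual $\mathcal E h_{ab}$ in Einstein's equation, and the contracted Bianchi identity gives $H\mathcal E=0$.

### First integrability condition

The projection $T\mapsto T^\circ$ is conformally invariant. The time derivative of (3.1) is therefore
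$$
\big(\hat\nabla^2\,\partial_t\chi\big)^\circ=-\partial_tS^\circ,\qquad
\partial_t\chi=N_J\Big(\dot\varphi_J+\tfrac13\Theta_J+\frac{\dot F}{F}\Big), \tag{3.3}
$$
where the subscript $J$ and the dot refer to the Jordan frame and its proper time.

On linearisation the right-hand side of the first equation disappears, and one recovers the first integrability condition of [2–5]. The generalised van Elst-Ellis condition adopted there is $\partial_t\chi=0$. By (3.3), it can hold exactly only if $S^\circ$ is static. We do not impose it.

### Second integrability condition

Under (2.8) we have $W\to1$ and $S\to0$. Equation (3.2) then gives $\mathrm{Ric}(\gamma)^\circ=0$, so $\gamma$ has constant curvature $K$. For the rest of this section we assume constant curvature, together with

**(T)** $\Sigma$ is closed and its fundamental group is not finite cyclic.

Among closed space forms, (T) excludes only the lens spaces, including $S^3$ and $\mathbb{RP}^3$.

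Let $\tilde\Sigma$ be the universal cover. The deck group preserves no geodesic and, if $K\ne0$, no complete totally geodesic surface. For $K\le0$ this follows from cocompactness. For $K>0$, such a group would act freely on a great circle or on a pair of poles, and would be cyclic.

Let $\mathcal C$ be the space of tensors $\nabla^2w+z\gamma$, with $w$ and $z$ smooth functions. Equation (3.2) says that $WS\in\mathcal C$. Its divergence, which is the second condition of the linear theory, is computed from
$$
\operatorname{div}(\nabla^2w)^\circ=\tfrac23\,d(\Delta+3K)w .
$$
Since $\Sigma\neq S^3$, the operator $\Delta+3K$ is invertible on functions of zero mean. Thus
$$
\|dw\|_{k+1}\le C_k\|(\nabla^2w)^\circ\|_k , \tag{3.4}
$$
and $\mathcal C$ is closed under smooth limits.

The curl of (3.2) is trivial at linear order [2], but is very restrictive in the exact theory. The reason is that $\nabla^2w+Kw\gamma$ is a Codazzi tensor, meaning that its covariant derivative is totally symmetric. Four lemmas draw out the consequences. The first is a version of Derdziński's observation on Codazzi tensors with a repeated eigenvalue [12, Ch. 16].

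Let $\alpha$ be a closed real one-form and $s$ a positive function. We call $(s,\alpha)$ *umbilic* if, where $\alpha\ne0$, the integral surfaces of $\alpha$ are totally umbilic and $s|\alpha|$ is constant along them.

**Lemma 1.** *If $s\alpha^2$ is locally of the form $\nabla^2w+z\gamma$ on a dense open set, then $(s,\alpha)$ is umbilic.*

*Proof.* By continuity it suffices to work in that set, at points where $\alpha\neq0$. For some function $z$ the tensor $s\alpha^2+z\gamma$ is Codazzi. This means that, for every vector $X$,
$$
\big[\alpha(X)\,ds+s\nabla_X\alpha\big]\wedge\alpha+dz\wedge X^\flat=0 .
$$
Wedging with $\alpha$ gives $dz=q\alpha$ for some function $q$. Hence
$$
\big[\alpha(X)\,ds+s\nabla_X\alpha-qX^\flat\big]\wedge\alpha=0. \tag{3.5}
$$
Taking $X\perp\alpha$ gives umbilicity. Taking $X=\alpha^\sharp$ gives $d(s|\alpha|)\wedge\alpha=0$. ∎

A heavy scalar field oscillates, so we also need a complex version. Let $\mathcal K$ be the space of complex functions $\ell$ on $\tilde\Sigma$ with $(\nabla^2\ell)^\circ=0$. It is spanned by $1,x^i,|x|^2$ if $K=0$, and otherwise by $1$ and the four linear embedding coordinates. Every local solution of $(\nabla^2\ell)^\circ=0$ extends to an element of $\mathcal K$.

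**Lemma 2.** *Let $\Phi:\Sigma\to\mathbb C$, and suppose that the real and imaginary parts of $d\Phi^2$ lie in $\mathcal C$. Near any point where $d\Phi\ne0$, $\Phi$ is a function of a real $\ell\in\mathcal K$.*

*Proof.* The derivation of (3.5) is valid for complex $\alpha$. With $s=1$ and $\alpha=d\Phi\neq0$, it gives
$$
\nabla^2\Phi=q\gamma+b\,d\Phi^2,\qquad dq=q_1\,d\Phi
$$
for some functions $b$ and $q_1$. The Ricci identity then reads
$$
(q_1-bq+K)\,d\Phi\wedge X^\flat+X(\Phi)\,db\wedge d\Phi=0 .
$$
Choose a complex $X$ with $X(\Phi)=0$ and $X^\flat\wedge d\Phi\ne0$. This shows that $q_1-bq+K=0$, and so $db\wedge d\Phi=0$. Locally, therefore, $b\,d\Phi=dB/B$ with $B\neq0$, and $\nabla(d\Phi/B)=(q/B)\gamma$. Thus $d\Phi=B\,d\ell$ with $\ell\in\mathcal K$.

By the explicit form of $\mathcal K$, two of its elements with parallel gradients on an open set have proportional differentials. A single $\ell$ therefore serves on a whole component $\Omega$ of $\{d\Phi\ne0\}\subset\tilde\Sigma$.

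Suppose that $d\ell$ is not a constant multiple of a real form. The set $\mathcal A=\{d\ell\wedge d\bar\ell=0\}$ is then empty or a geodesic. Away from $\mathcal A$, use product charts $(\ell,y)\in\mathbb C\times\mathbb R$. On $\Omega$, both $\Phi$ and $B=d\Phi/d\ell$ are locally holomorphic in $\ell$ and independent of $y$.

Extend $B$ by zero outside $\Omega$. The extension is continuous in each chart, and is therefore independent of $y$ throughout it. By Radó's theorem, a continuous function that is holomorphic off its zero set is holomorphic. Hence $\Omega$ is dense in every chart that it meets. Since $\tilde\Sigma\setminus\mathcal A$ is connected, $\Omega$ is dense in $\tilde\Sigma$.

Deck transformations must then multiply $d\ell$ by constants, so they preserve $\mathcal A$. By (T), $\mathcal A$ is empty. But then $\Phi$ is an open map from the compact manifold $\Sigma$ to $\mathbb C$, which is impossible. ∎

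Given an umbilic pair, choose a primitive of $\alpha$ on $\tilde\Sigma$. A *leaf* is a connected component of its level set at a regular value. Leaves are complete umbilic surfaces. They are therefore round spheres, planes (if $K=0$), or horospheres and surfaces at constant distance from a totally geodesic plane (if $K<0$).

**Lemma 3.** *For an umbilic pair on a flat torus,*
$$
\int(s\alpha^2)^\circ=c\,(e^2)^\circ,\qquad c\ge0,
$$
*where $e$ is the common unit normal of the planar leaves, and $c=0$ if there are none. Conversely, if $\alpha$ is exact and $c=0$, all leaves are spheres.*

*Proof.* Planar leaves are disjoint, hence parallel, and contribute $ce^2$. By Sard's theorem and the coarea formula, the rest of the integral is a superposition of terms $s|\alpha|\int_L\nu_L^2$. Here $L$ runs over the spherical leaves centred in a fundamental domain, and $\nu_L$ is the unit normal. Each such term is pure trace.

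If $\alpha$ is exact, a planar leaf covers a compact 2-torus. The neighbouring level surfaces are tori as well, so they are planar, and $c>0$. ∎

**Lemma 4.** *Let $P$ be non-constant on $\Sigma$, with $(s,dP)$ umbilic. If $K=0$, assume that all leaves are spheres. Then $dP$ vanishes to infinite order along a complete umbilic surface in $\tilde\Sigma$. For $K\ge0$ this surface is a sphere.*

*Proof.* Suppose first that all leaves are spheres. A leaf and any of its deck images are equal or disjoint. By (T), no leaf is a great sphere. Since the action is free, the images of a leaf bound pairwise disjoint balls, each of volume at most $\operatorname{vol}\Sigma$. The supremum $r_*$ of the radii is therefore finite, and for $K>0$ it is less than the radius of a hemisphere.

By cocompactness, a sequence of leaves converges to a sphere $L_*$ of radius $r_*$, on which $P$ has a constant value $c$. Let $r$ be the distance from its centre.

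Assume that $P-c$ does not vanish to infinite order on $L_*$. Then $P-c=(r-r_*)^lG$ for some $l\geq1$ and some smooth $G$ that is non-zero at a point of $L_*$. Near that point
$$
y=(r-r_*)|G|^{1/l} \tag{3.6}
$$
is a submersion, and $P=c\pm y^l$.

By Sard's theorem there are $y_j\downarrow0$ for which the pieces $\{y=y_j\}$ lie in leaves. The pieces converge smoothly to part of $L_*$, so these leaves converge to $L_*$. They contain points outside $L_*$ and cannot meet it, because $P\ne c$ on them. They therefore enclose $L_*$, contradicting the definition of $r_*$.

It remains to treat $K<0$ with a non-compact leaf $L$. The stabiliser of $L$ acts cocompactly on it. There are no parabolic deck transformations, so $L$ is not a horosphere. It is thus a level set of the signed distance $r$ from a totally geodesic plane. The stabiliser preserves $r$, since it preserves the coorientation given by $dP$.

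Suppose that $P$ is constant on $\{r=r_*\}$, and that its first $r$-derivative not vanishing identically there is nowhere zero. By (3.6) and cocompactness, the nearby level surfaces are complete umbilic graphs at bounded distance from $\{r=r_*\}$. They have the same circle at infinity, so $P=P(r)$ near $r_*$.

This applies in particular at $L$. Take the maximal open interval of $r$, containing the value on $L$, on which $P=P(r)$. It is not all of $\mathbb R$, since the deck group would then preserve the plane. At a finite endpoint every $r$-derivative of $P$ is constant along the surface. All of these constants must vanish, or the interval could be extended. ∎

## 4. Perturbations

### Harmonic decomposition

The first result needs no assumption on the potential or on the late-time behaviour. It is an obstruction of the kind familiar from linearisation stability [13], and from the analysis of silent universes [14].

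**Theorem 1.** *In any theory (1.2), consider a smooth one-parameter family of exact quasi-Newtonian solutions on $T^3$, defined on any time interval. Suppose it passes through a flat FLRW solution in comoving slicing, with density $\mu_0>0$. Then the first-order perturbation obeys, at every time,*
$$
\int_{T^3}\big[2\,(d\,\delta\varphi)^2+(d\,\delta\phi)^2+\mu_0\,(\delta U)^2\big]^\circ=0. \tag{4.1}
$$
*If all its wave vectors lie in one plane through the origin, then $d\,\delta\varphi=d\,\delta\phi=\delta U=0$.*

*Proof.* Let $\eta$ be the parameter and $S_2$ the bracket in (4.1). At fixed time, (3.1) gives
$$
\mathrm{Ric}(\hat\gamma)^\circ=\eta^2S_2^\circ+O(\eta^3).
$$
Use $\hat\gamma$-harmonic coordinates that differ from the Cartesian ones by periodic functions of order $\eta$. In these coordinates $\mathrm{Ric}_{ij}$ equals $-\frac12\hat\gamma^{kl}\partial_k\partial_l\hat\gamma_{ij}$ plus terms quadratic in $\partial\hat\gamma$.

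By the contracted Bianchi identity, the first-order Ricci tensor is a constant multiple of $\delta_{ij}$. It is also a Laplacian, so it vanishes and the first-order metric is constant. The second-order Ricci tensor is then a Laplacian too, and has zero mean. Its trace-free part is $S_2^\circ$, which proves (4.1).

By the linearisation of (2.6), $\delta U$ is a gradient. If $e\neq0$ is orthogonal to all the wave vectors, it follows that $S_2(e,e)=0$. Equation (4.1) then gives $\int\operatorname{tr}S_2=0$, and $S_2$ is a sum of squares. ∎

In particular, with periodic boundary conditions no single non-trivial Fourier mode is tangent to exact quasi-Newtonian solutions. This applies to the modes on the $R^n$ backgrounds of [4, 5].

### Nonlinear evolution of the gradient variables

We now assume (1.1), (2.8), (T) and $m^2\ne9/4$. The inhomogeneity of an exact solution is measured by
$$
Y=(d\zeta,\ d\phi,\ d\Pi,\ \Upsilon),\qquad \Upsilon=e^{-3t/2}U .
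$$
Its decay rate is
$$
\kappa=\sup\{\lambda:Y=O_\lambda\}\in[\epsilon,\infty].
$$
Since $d\varphi=d\chi-d\zeta$, Eqs. (3.2) and (3.4) give $\|d\chi\|_k\le C_k(\|d\chi\|_k^2+\|Y\|_k^2)$ for $k\ge2$. Hence
$$
\|d\chi\|_k\le2C_k\|Y\|_k^2\qquad\text{whenever}\quad\|d\chi\|_k\le(2C_k)^{-1}. \tag{4.2}
$$
The condition holds at late times. Define $\kappa_\pm=\frac32\pm\sqrt{\frac94-m^2}$.

**Proposition 1.** *Let $M$ be the constant matrix*
$$
M=1\oplus\begin{pmatrix}0&-1\\ m^2&3\end{pmatrix}\oplus\tfrac32 ,
$$
*whose eigenvalues are $1$, $\kappa_\pm$ and $\frac32$. If $\kappa<\infty$, then for some $\epsilon'>0$*
$$
Y=e^{-Mt}Y_\infty+O_{\kappa+\epsilon'}. \tag{4.3}
$$
*Here $Y_\infty\not\equiv0$ is smooth and lies in the sum of the eigenspaces whose eigenvalues have real part $\kappa$.*

*Proof.* Suppose $Y=O_\lambda$ with $\lambda\ge\epsilon$. By (4.2), $d\varphi=-d\zeta+O_{2\lambda}$. Since $U$ is both $O_0$ and $O_{\lambda-3/2}$, we have $\Gamma-1=O_{\lambda+1/2}$. Equation (2.6) gives $dH=O_{\lambda+\epsilon}$. The gradient of (2.7) gives
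$$
d(\mu\Gamma^2)=6H\,dH-V'd\phi-\Pi\,d\Pi+O_{\lambda+2},
$$
and so $d\mu=O_{\lambda+\epsilon}$.

Insert these estimates into (2.4) and into the gradients of (2.2) and (2.3). Up to errors $O_{\lambda+\epsilon}$, the result is
$$
\partial_td\zeta=-d\zeta,\qquad \partial_td\phi=d\Pi,\qquad \partial_td\Pi=-3\,d\Pi-m^2d\phi,\qquad \partial_t\Upsilon=-\tfrac32\Upsilon .
$$
Letting $\lambda$ approach $\kappa$ gives $\partial_tY+MY=O_{\kappa+\epsilon'}$ for every $\epsilon'<\epsilon$.

Choose $\epsilon'>0$ so that no eigenvalue has real part in $(\kappa,\kappa+\epsilon']$. The matrix $M$ is diagonalisable, so we may integrate each eigencomponent $y$, with eigenvalue $\sigma$, separately. If $\operatorname{Re}\sigma>\kappa$, then $y=O_{\kappa+\epsilon'}$. Otherwise $y=e^{-\sigma t}y_\infty+O_{\kappa+\epsilon'}$. By the definition of $\kappa$, we have $y_\infty=0$ when $\operatorname{Re}\sigma<\kappa$, and the remaining $y_\infty$ cannot all vanish. ∎

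**Proposition 2.** *If $\kappa=\infty$, the solution is FLRW on all of $[t_0,\infty)\times\Sigma$.*

*Proof.* Put $Z=(d\zeta,d\phi,d\Pi,U)$ and fix a sufficiently large $k$. Let $\simeq$ denote equality up to terms whose norm $\|\cdot\|_1$ is at most $C\|Z\|_k^2$, with $C$ independent of time. All Sobolev norms of $Z$ are bounded, so interpolation gives
$$
\|Z\|_k^2\le C\|Z\|_0\|Z\|_{2k}\le C'\|Z\|_0. \tag{4.4}
$$
Quadratic terms therefore cause no loss of derivatives.

We work at times when (4.2) applies, so that $d\chi\simeq0$. We also have $\Gamma\simeq1$. By (2.6), (2.7) and the Poincaré inequality, each of $\varphi,\zeta,H,\phi,\Pi,\mu$ differs from its spatial mean by an amount controlled linearly by norms of $Z$. In terms linear in $Z$, the coefficients may thus be evaluated at the mean fields, which we indicate by a bar.

Let $\operatorname{lin}(\cdot)$ denote a linear combination with bounded coefficients depending only on $t$. Equations (2.6) and (2.7) give
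$$
dH\simeq\operatorname{lin}(d\phi,U),\qquad d\mu\simeq-2e^{-2\bar\psi}d\Delta\zeta+\operatorname{lin}(Z).
$$
The term $d\Delta\zeta$ enters the gradient of (2.3) through $\beta\,d\mu$. We absorb it by introducing $\xi=d\phi+2\bar\beta\,d\zeta$. Equations (2.2)–(2.4) become
$$
\begin{aligned}
\partial_td\zeta&\simeq\operatorname{lin}(d\zeta,\xi,U),&\qquad
\partial_t\xi&\simeq\bar N\,d\Pi+\operatorname{lin}(d\zeta,\xi,U),\\
\partial_tU&\simeq\operatorname{lin}(d\zeta,\xi,U),&
\partial_td\Pi&\simeq\bar Ne^{-2\bar\psi}\,d\operatorname{div}\xi+\operatorname{lin}(Z).
\end{aligned}
$$
Define
$$
E=\|d\Pi\|_0^2+\sum_{X\in\{d\zeta,\,\xi,\,U\}}\big(\|X\|_0^2+e^{-2\bar\psi}\|\operatorname{div}X\|_0^2\big),
$$
so that $\|Z\|_0^2\le CE$. In $dE/dt$, the two terms
$$
2\bar Ne^{-2\bar\psi}\big[\langle d\Pi,d\operatorname{div}\xi\rangle+\langle\operatorname{div}\xi,\operatorname{div}d\Pi\rangle\big]
$$
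cancel on integration by parts. Using (4.4), every other term is bounded by $CE$. Thus $dE/dt\ge-CE$.

Since $E$ decays faster than every exponential, it vanishes at all late times, and so does $d\chi$. Suppose that $Z$ and $d\chi$ vanish on $[t_1,\infty)$ with $t_1>t_0$. By continuity (4.2) applies slightly before $t_1$, and the same inequality extends the vanishing to earlier times. It therefore holds on all of $[t_0,\infty)$.

Hence $\varphi$, $\psi$ and $\phi$ are homogeneous and $U=0$. By (2.6) and (2.7), $\mu$ is homogeneous too. ∎

## 5. Solutions

### Rigidity

Assume also that $m^2\ne2$, so that $\kappa_-\ne1$. By Propositions 1 and 2, a non-FLRW solution falls under exactly one of the following cases. Each case defines a non-constant function $P$ on $\Sigma$, the *profile* of the dominant inhomogeneity.

- **(a) Potential mode.** Here $\kappa=1$ and $e^td\varphi\to dP$.
- **(b) Overdamped scalar mode.** Here $m^2<9/4$, $\kappa\in\{\kappa_-,\kappa_+\}$ and $e^{\kappa t}d\phi\to dP$.
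- **(c) Velocity mode.** Here $\kappa=3/2$, the scalar components of $Y_\infty$ vanish, and $e^{3t}\mu U\to dP$.
- **(d) Oscillating scalar mode.** Here $m^2>9/4$, $\kappa=3/2$ and $e^{3t/2}d\phi-\operatorname{Re}(e^{i\nu t}d\Phi)\to0$, with $\nu=\sqrt{m^2-9/4}$ and $\Phi=\Phi_1+i\Phi_2$ non-constant. We take for $P$ a non-constant one of $\Phi_1,\Phi_2$.

The forms in (a), (b) and (d) are exact because they are limits of exact forms. In (c), Eq. (2.6) reads
$$
\mu\Gamma U=d(2H+\bar\Pi\phi)+(\Pi-\bar\Pi)\,d\phi .
$$
The last term is $O_{3+2\epsilon'}$, so this limit is exact too.

**Theorem 2.** *Consider a scalar-tensor theory with arbitrary coupling and a stable de Sitter point with $m^2\neq2,\ 9/4$. Let $\Sigma$ satisfy (T). For every asymptotically de Sitter quasi-Newtonian dust solution, $\gamma$ has constant curvature $K$. Moreover, either the solution is exactly FLRW, or its profile $P$ has both of the following properties.*

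1. *Every component of a regular level set of $P$ is totally umbilic, and is a round sphere if $K\ge0$.*
2. *The gradient $dP$ vanishes to infinite order along a complete umbilic surface of $\tilde\Sigma$, which is a round sphere if $K\ge0$.*

*Proof.* Constant curvature was shown in Section 3. Suppose that the solution is not FLRW. Recall that $WS\in\mathcal C$, that $W\to1$, and that $\mathcal C$ is closed.

*Cases (a)–(c).* By (4.2) and (4.3), $e^{2\kappa t}WS\to s\,dP^2$, with $s=2$, $1$ and $1/\mu_\infty$ respectively. The limit lies in $\mathcal C$, so $(s,dP)$ is umbilic by Lemma 1. If $K=0$, pass to a covering torus, which exists by Bieberbach's theorem. There the trace-free part of any element of $\mathcal C$ has zero integral. By Lemma 3, all leaves are spheres.

*Case (d).* Let $\alpha=\lim e^{3t}\mu U$. Then
$$
e^{3t}WS=\tfrac12\operatorname{Re}\big(e^{2i\nu t}d\Phi^2\big)+S_\infty+o(1),\qquad
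S_\infty=\tfrac12\big(d\Phi_1^2+d\Phi_2^2\big)+\frac{\alpha^2}{\mu_\infty}.
$$
Take limits along $t=t_1+j\pi/\nu$ as $j\to\infty$, and then vary $t_1$. This shows that $S_\infty$ and the real and imaginary parts of $d\Phi^2$ each lie in $\mathcal C$.

By Lemma 2, $\Phi$ is locally a function of a real $\ell\in\mathcal K$ wherever $d\Phi\neq0$. In particular $d\Phi_1\wedge d\Phi_2=0$ everywhere. Equation (2.6) gives $d(\mu\Gamma U)=d\Pi\wedge d\phi$, whose leading term therefore vanishes. Hence $d\alpha=0$.

For any function $w$ of one variable, $\nabla^2w(\ell)$ equals $w''(\ell)\,d\ell^2$ up to a multiple of $\gamma$. Consider the dense open set formed by $\{d\Phi\ne0\}$ and the interior of $\{d\Phi=0\}$. On it, $d\Phi_1^2$ and $d\Phi_2^2$ are each locally of the form $\nabla^2w+z\gamma$. By subtraction from $S_\infty$, so is $\alpha^2/\mu_\infty$. Lemma 1 shows that $(1,d\Phi_1)$, $(1,d\Phi_2)$ and $(1/\mu_\infty,\alpha)$ are all umbilic.

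If $K=0$, pass again to a torus. Planar leaves of $\Phi_1$ and $\Phi_2$ are mutually parallel, because $d\Phi_1\wedge d\Phi_2=0$. Lemma 3 gives
$$
0=\int S_\infty^\circ=(c\,e^2+c'e'^2)^\circ,\qquad c,c'\ge0 .
$$
A tensor of rank at most two that is pure trace must vanish. Thus $c=c'=0$, and all leaves of $P$ are spheres.

For $K>0$ every leaf is a sphere automatically. This proves property 1 in all cases, and property 2 follows from Lemma 4. ∎

The profile of an inhomogeneous solution can therefore never be a Morse function, a real-analytic function or a finite sum of harmonics. Linear theory allows all of these.

**Corollary.** *Under the hypotheses of Theorem 2, suppose that $Y$ and $e^{3t}\mu$ are uniformly analytic: they extend holomorphically to a fixed complex neighbourhood of $(\Sigma,\gamma)$, with bounds independent of $t$. Then the solution is FLRW.*

*Proof.* Suppose it is not. The function $\mu_\infty$ and each eigencomponent of $Y_\infty$ are limits of sequences $y_j$, obtained by evaluating the rescaled fields at $t=j$. The differences $y_{j+1}-y_j$ decay exponentially on $\Sigma$ and grow at most exponentially on the complex neighbourhood. By the two-constants theorem, they decay exponentially on a smaller complex neighbourhood. The limits, and hence $P$, are analytic. Property 2 then forces $P$ to be constant, a contradiction. ∎

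### Exact solutions

The Corollary does not extend to all smooth solutions. It is classical that spherically symmetric metrics admit shear-free slices locally. Van Acoleyen [15] brought Lemaître-Tolman-Bondi (LTB) models to Newtonian gauge for small velocities, and Swiss-cheese models are discussed from the quasi-Newtonian viewpoint in [8]. Here we need an exact global foliation satisfying (2.8).

**Theorem 3.** *Suppose that (1.1) holds and $\beta(0)=0$, as in GR with a positive cosmological constant. Then $T^3$ carries an infinite-dimensional family of smooth, non-FLRW, asymptotically de Sitter quasi-Newtonian dust solutions.*

*Proof.* Set $\phi\equiv0$, which reduces (1.2) to GR with $\Lambda=3$. In each of finitely many disjoint balls of a flat torus, take the LTB solution
$$
g=-d\tau^2+(\partial_r\mathcal R)^2dr^2+\mathcal R^2d\Omega^2,\qquad
\mathcal R=r\Big[2\sinh\tfrac32\big(\tau-\tau_B(r)\big)\Big]^{2/3},
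$$
with density $\mu=12r^2/(\mathcal R^2\partial_r\mathcal R)$. Let $\tau_B\not\equiv0$ be smooth, constant for $r\le r_1$ and zero for $r\ge r_2$, with $r\tau_B'<1$. Outside the balls use the FLRW solution with $\tau_B=0$.

Put $x=e^{-\tau}$ and $\varrho=re^{-\tau_B}$. Then $x\mathcal R=\varrho\,(1-x^3e^{3\tau_B})^{2/3}$. The rescaled metric
$$
x^2g=-dx^2+\gamma+O(x^3),\qquad \gamma=d\varrho^2+\varrho^2d\Omega^2,
$$
therefore extends smoothly across $x=0$, and $\gamma$ is flat.

Umbilicity is conformally invariant. A graph $x=X(r)$ is umbilic exactly when its radial and angular principal curvatures agree. This is a second-order ordinary differential equation, regular for $r>0$, and $X=0$ solves it. Take $X=\theta$ for $r\ge r_2$ and integrate inwards. For small $|\theta|$ the solution reaches $r_1$ and depends smoothly on $\theta$.

For $r\le r_1$ the metric is conformal to $-dT^2+\gamma$, where $T=T(x)$. There the solutions near zero are the planes and hyperboloids
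$$
T=T_0+\frac{c\varrho^2}{1+\sqrt{1+c^2\varrho^2}},
$$
with $(T_0,c)$ depending smoothly on the data at $r_1$. Each graph thus extends smoothly through the centre.

The function $J=\partial_\theta X|_{\theta=0}$ satisfies the linearised equation $(\nabla^2J)^\circ=0$ and equals $1$ outside the balls. Hence $J\equiv1$, and the graphs foliate a neighbourhood of $x=0$.

Transport the coordinates of $x=0$ along the normals. Since the slices are umbilic,
$$
x^2g=-\mathcal N^2d\theta^2+\mathcal S^2\gamma ,
$$
where $\mathcal N$, $\mathcal S$ and $x/\theta$ are smooth and equal to $1$ at $\theta=0$. With $t=-\ln\theta$ this is (2.1), with
$$
e^\varphi=\theta\mathcal N/x,\qquad e^\zeta=\theta\mathcal S/x,\qquad U=d\ln(x/\theta).
$$
These fields and $\mu/\theta^3$ are smooth at $\theta=0$, so (2.8) holds with $\epsilon=1$.

Finally, $\mu_\infty=12\,d(r^3)/d(\varrho^3)$ is non-constant because $\tau_B\not\equiv0$. The solution is therefore not FLRW. ∎

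## Conclusion

The integrability conditions of quasi-Newtonian scalar-tensor cosmologies are the linear part of the exact constraint (3.1). Its quadratic source rules out single harmonic modes on every flat periodic background. In universes that approach de Sitter space, it forces the dominant inhomogeneity to have umbilic level surfaces, which are round spheres for $K\ge0$. Among uniformly analytic solutions it leaves only FLRW. This proves, in the setting of Theorem 2, a precise form of the nonlinear inconsistency expected in [1, 2]. It also answers the question of [3] in that setting, since no choice of $f(R)$ covered by the theorem removes the obstruction.

Three questions remain open. In the smooth case, Theorem 2 constrains the dominant mode, and we have not proved that the full solution is locally spherically symmetric. The non-FLRW examples require $\beta(0)=0$, so their existence in $f(R)$ gravity is not established. Finally, Theorem 2 does not cover non-compact slices, lens spaces, or the masses $m^2=2$ and $m^2=9/4$, at which two non-oscillating modes decay at the same rate.
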